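\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Integral representation of convex value functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed convex functions on $\R^d\times\R^d$ that satisfy Bellman's principle are shown to be, on every time interval of constant rank, the value functions of a problem of Bolza in the sense of Rockafellar. No measurability, continuity, growth condition or constraint qualification is assumed. It is also shown that every continuous one-parameter semigroup of convex bifunctions is generated by a unique convex Lagrangian with finite Hamiltonian.
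\end{abstract}

\section{Introduction}

Let $T=[0,1]$, let $\mu$ be a finite Borel measure on $T$ and let $L$ be a nonnegative convex normal integrand on $\R^k\times\R^k$; see \cite[Chapter~14]{rw98}. We write $BV(s,t)$ for the left-continuous functions of bounded variation on $(s,t)$, and $du=\dot u\,d\mu+du^\perp$ for the Lebesgue decomposition of the derivative. With $L_r^\infty$ the recession function of $L_r$, put
\[
J_{s,t}(u):=\int_{(s,t)}L_r(u_r,\dot u_r)\,d\mu_r+\int_{(s,t)}L^\infty_r\bigl(0,(du^\perp/d|du^\perp|)_r\bigr)\,d|du^\perp|_r .
\]
When $L$ does not depend on its first argument, this is the functional that Rockafellar \cite{roc71} obtained as the conjugate of an integral functional on continuous functions, and Perkki\"o \cite{per17} determined exactly when that conjugacy holds. For general $L$, it is the running cost in convex problems of Bolza with state constraints and impulses \cite{roc76,pp14}. The optimal values of such problems are convex in the endpoints and obey Bellman's principle
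\begin{equation}\label{eq:B}
V_{r,t}(x,z)=\inf_{y}\{V_{r,s}(x,y)+V_{s,t}(y,z)\},\qquad r<s<t.
\end{equation}

This article is about the converse: convexity and \eqref{eq:B} force the integral form. A \emph{convex Bellman system} is a family of proper lower semicontinuous (lsc) convex functions $V_{s,t}$ on $\R^d\times\R^d$, $0\le s<t\le1$, that satisfies \eqref{eq:B}. The dependence on $(s,t)$ is arbitrary. The \emph{rank} of $V_{s,t}$ is the least $n$ for which
\begin{equation}\label{eq:rank}
V_{s,t}(x,y)=\inf_{\xi\in\R^n}\{A(x,\xi)+B(\xi,y)\}
\end{equation}
with extended real-valued convex $A$ and $B$. Here and below, $\infty-\infty=\infty$. The rank is at most $d$, and for the indicator of the graph of a linear map it is the usual rank.

The main theorem says that a system of constant rank $k$ is obtained by minimizing $J_{s,t}$, plus an entry cost and an exit cost, over arcs in $\R^k$. The minimum is attained. The measure, the Lagrangian and the bounded variation of the arcs are all part of the conclusion. The theorem applies on all of $T$ if the single function $V_{0,1}$ has rank $d$, and it applies to every system locally outside a closed nowhere dense set of times. For systems that tend to the identity on short intervals, we obtain a necessary and sufficient description, a formula for the Hamiltonian and a generator theorem for semigroups.

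The closest earlier work is Rockafellar's \cite{roc75}, where convex problems of Lagrange are shown to generate one-parameter semigroups of convex bifunctions. Like \cite{roc76,rwo00,pp14}, it starts from a given Lagrangian. Known integral representation theorems start from a local functional on a given function space, and they impose growth conditions \cite{bd85,bd93} or have no dependence on the state \cite{ab88,bv88}. Generators of monotone semigroups are obtained in \cite{aglm93,bit01} under regularity and locality assumptions, and \cite{sma04} treats differentiable semigroups of linear set-valued mappings. For the embedding of a discrete-time Bellman operator in a semigroup, see \cite{yak26}. We know of no earlier result that derives a Lagrangian from convexity and \eqref{eq:B} alone.

Section~\ref{sec:tr} constructs primal and dual paths, whose pairing is monotone in time. Section~\ref{sec:main} turns this monotonicity into coordinates of bounded variation and proves the main theorem. Continuous systems and semigroups are treated in Section~\ref{sec:cont}.

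\section{Trajectories and subsolutions}\label{sec:tr}

Throughout, $V$ is a convex Bellman system, $Q$ is the set of rationals in $T$, and $Q_{s,t}:=\{s,t\}\cup(Q\cap[s,t])$. A \emph{trajectory} on $\Theta\subseteq T$ is a family $(x_r,a_r)_{r\in\Theta}$ in $\R^d\times\R$ such that
\[
V_{r,r'}(x_r,x_{r'})\le a_{r'}-a_r\qquad\text{for } r<r'\text{ in }\Theta .
\]
We denote it by $x$ alone. A trajectory \emph{on $[s,t]$} is one on $Q_{s,t}$. Trajectories on $\Theta$ form a convex set, and $x^\lambda$ stands for the convex combination $\sum_i\lambda_ix^i$.

\begin{lemma}\label{lem:tr}
Let $\Theta\subset T$ be countable with least element $s$ and greatest element $t$. If $V_{s,t}(x_s,x_t)<a_t-a_s$, then $(x_s,a_s)$ and $(x_t,a_t)$ are the end values of a trajectory on $\Theta$.
\end{lemma}

\begin{proof}
Add the points of $\Theta$ one at a time, keeping the inequality strict for neighbors. If $r$ is added between neighbors $r'<r''$, then \eqref{eq:B} gives an $x_r$ with
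\[
V_{r',r}(x_{r'},x_r)+V_{r,r''}(x_r,x_{r''})<a_{r''}-a_{r'},
\]
and a suitable $a_r$ splits this into two strict inequalities. The inequalities for the other pairs follow from \eqref{eq:B}.
\end{proof}

The dual statement is needed for several different families. Let $\Theta$ be as in Lemma~\ref{lem:tr}, and let $W_{r,r'}$, for $r<r'$ in $\Theta$, be extended real-valued convex functions on $\R^{n_r}\times\R^{n_{r'}}$ that satisfy \eqref{eq:B}. A \emph{subsolution} of $W$ is a family of affine functions $\varphi_r$ on $\R^{n_r}$ with
\[
\varphi_{r'}(y)-\varphi_r(x)\le W_{r,r'}(x,y)\qquad\text{for all $r<r'$, $x$ and $y$}.
\]
A pair $(\varphi_s,\varphi_t)$ that satisfies this inequality is called a \emph{minorant} of $W_{s,t}$.

\begin{lemma}\label{lem:hb}
Assume that, for all $r'<r<r''$ in $\Theta$, the convex sets
\[
\{z\mid\inf W_{r',r}(\cdot,z)<\infty\}\quad\text{and}\quad\{z\mid\inf W_{r,r''}(z,\cdot)<\infty\}
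\]
have a common relative interior point. Then every minorant of $W_{s,t}$ extends to a subsolution.
\end{lemma}

\begin{proof}
Again it suffices to add a point $r$ between neighbors $r'<r''$. The function $g(z):=\inf_x\{\varphi_{r'}(x)+W_{r',r}(x,z)\}$ is convex, the function $h(z):=\sup_y\{\varphi_{r''}(y)-W_{r,r''}(z,y)\}$ is concave, and $h\le g$ by \eqref{eq:B}. Their domains are the two given sets. Both functions are finite at the common relative interior point, so they are proper \cite[Theorem~7.2]{roc70}. By Fenchel's duality theorem \cite[Theorem~31.1]{roc70}, there is an affine $\varphi_r$ with $h\le\varphi_r\le g$.
\end{proof}

The system $V$ itself need not satisfy the assumption, but its restriction to feasible states does. Given $s<t$, let $F_s=F_t=\R^d$ and
\[
F_r:=\{z\mid V_{s,r}(x,z)+V_{r,t}(z,y)<\infty\text{ for some }x,y\},\qquad s<r<t.
\]
The functions $V_{r,r'}+\delta_{F_r\times F_{r'}}$, where $\delta$ is the indicator, satisfy \eqref{eq:B} on $Q_{s,t}$, and both sets in Lemma~\ref{lem:hb} equal $F_r$. Let $\Phi_{s,t}$ be the set of their subsolutions. Since $V_{s,t}$ is proper, lsc and convex,
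\begin{equation}\label{eq:dual}
V_{s,t}(x,y)=\sup_{\varphi\in\Phi_{s,t}}\{\varphi_t(y)-\varphi_s(x)\}.
\end{equation}

A trajectory on $[s,t]$ has $x_r\in F_r$. Thus, for $\varphi\in\Phi_{s,t}$, the \emph{pairing}
\[
\gamma_r(x,\varphi):=a_r-\varphi_r(x_r)
\]
is nondecreasing on $Q_{s,t}$. The \emph{instants} of $[s,t]$ are the symbols $r+$ for $s\le r<t$ and $r-$ for $s<r\le t$. At every instant $o$, the pairing has a one-sided limit $\gamma_o(x,\varphi)$, which is affine in $x$.

\begin{lemma}\label{lem:sw}
Let $x$ and $\tilde x$ be trajectories on $[s,t]$, let $o$ be an instant of $[s,t]$ and let $c\in\R$. If $\gamma_o(x,\varphi)=\gamma_o(\tilde x,\varphi)+c$ for all $\varphi\in\Phi_{s,t}$, then $V_{s,t}(x_s,\tilde x_t)\le\tilde a_t-a_s+c$.
\end{lemma}

\begin{proof}
Monotonicity gives $\gamma_s(x,\varphi)\le\gamma_t(\tilde x,\varphi)+c$. Now use \eqref{eq:dual}.
\end{proof}

\section{Integral representation of Bellman systems}\label{sec:main}

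We first isolate the step that produces an integrand. It rests on the fact that a supremum of local affine functionals is an integral functional, an idea used in \cite{bv88}.

Let $\Psi$ be a set of functions $\psi\in BV(I_\psi)$, where $I_\psi\subseteq(0,1)$ is an open interval and each $\psi_r(\xi)=\eta_r\cdot\xi-\beta_r$ is an affine function on $\R^k$. A pair $(u,b)\in BV(s,t)$ with values in $\R^k\times\R$ is \emph{admissible} if $r\mapsto b_r-\psi_r(u_r)$ is nondecreasing on $(s,t)\cap I_\psi$ for every $\psi\in\Psi$.

\begin{lemma}\label{lem:J}
Assume that $\Psi$ contains the zero function on $(0,1)$ and that there is an admissible pair on $(0,1)$. Then there exist a finite measure $\mu$ that majorizes the Lebesgue measure and a proper convex normal integrand $L\ge0$ such that
\begin{enumerate}
\item $\psi_{t-}(u_{t-})-\psi_{s+}(u_{s+})\le J_{s,t}(u)$ for $u\in BV(s,t)$ and $\psi\in\Psi$ with $I_\psi=(s,t)$,
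\item $J_{s,t}(u)\le b_{t-}-b_{s+}$ for admissible $(u,b)\in BV(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For rational $\sigma<\tau$, the set $\{(\psi_\sigma,\psi_\tau)\mid\psi\in\Psi,\ [\sigma,\tau]\subset I_\psi\}$ lies in a finite-dimensional space. Choose a sequence $(\psi^n)$ in $\Psi$ that contains zero and yields a dense subset of each of these sets. Any countable subset of $\Psi$ may be added to the sequence. Write $I_n:=I_{\psi^n}$, and let $(\bar u,\bar b)$ be admissible on $(0,1)$. Let $\mu$ be the sum of the Lebesgue measure, $|d\bar u|$, $d\bar b$ and summable positive multiples of the measures $|d\eta^n|+|d\beta^n|$. With finite Borel versions of the densities, define
\begin{equation}\label{eq:L}
L_r(\xi,v):=\sup_{n:\,r\in I_n}\{\eta^n_{r+}\cdot v+\dot\eta^n_r\cdot\xi-\dot\beta^n_r\},
\end{equation}
and $L_0=L_1=0$. This is a nonnegative convex normal integrand. The product rule for left-continuous functions gives
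\begin{equation}\label{eq:prod}
d[\psi^n(u)]=\eta^n_+\cdot du+u\cdot d\eta^n-d\beta^n .
\end{equation}
Applied to $\bar u$, it shows that $L(\bar u,d\bar u/d\mu)\le d\bar b/d\mu<\infty$ outside a Borel null set. On that set we redefine all $\dot\eta^n$ and $\dot\beta^n$ as zero. Then every $L_r$ is proper, and
\begin{equation}\label{eq:rec}
L^\infty_r(0,v)=\sup_{n:\,r\in I_n}\eta^n_{r+}\cdot v .
\end{equation}

Let $u\in BV(s,t)$ and $\nu:=\mu+|du^\perp|$. Let $f_n$ be the $\nu$-density of \eqref{eq:prod} on $I_n\cap(s,t)$, extended by zero. By \eqref{eq:L} and \eqref{eq:rec},
\[
J_{s,t}(u)=\int_{(s,t)}\sup_nf_n\,d\nu .
\]
If $(u,b)$ is admissible, then $f_n\,d\nu\le db$ for all $n$, which gives 2. For rational $s<\sigma<\tau<t$ with $[\sigma,\tau]\subset I_n$, we have
\[
\psi^n_\tau(u_\tau)-\psi^n_\sigma(u_\sigma)=\int_{[\sigma,\tau)}f_n\,d\nu\le J_{s,t}(u).
\]
By density, the same bound holds for every $\psi$ with $I_\psi=(s,t)$. Letting $\sigma\downarrow s$ and $\tau\uparrow t$ gives 1.
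\end{proof}

In the next three lemmas, we assume that $\rank V_{s,t}=k$ for all $s<t$. The aim is to find a state space of dimension $k$, much as in the minimal realization of linear systems \cite{kal63}. We identify $\R^k$ with $\Lambda:=\{\lambda\in\R^{k+1}\mid\sum_i\lambda_i=1\}$.

Trajectories $x^0,\dots,x^k$ on $[s,t]$ and elements $\varphi^0,\dots,\varphi^k$ of $\Phi_{s,t}$ form a \emph{basis for $[s,t]$ at the instant $o$} if the affine map
\[
\Gamma_o:\R\times\Lambda\to\R^{k+1},\qquad\Gamma_o(c,\lambda):=\Bigl(c+\sum_i\lambda_i\gamma_o(x^i,\varphi^j)\Bigr)_{j=0}^k,
\]
is bijective. The coefficients of $\Gamma$ are bounded and monotone in time. Hence a basis at $\tau+$ is a basis at $r-$ for all $r$ in some interval $(\tau,\tau+\varepsilon]$, on which $r\mapsto\Gamma_{r-}^{-1}$ has bounded variation. The same holds for $\tau-$ and $(\tau-\varepsilon,\tau]$.

\begin{lemma}\label{lem:basis}
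Let $o$ be an instant of $[s,t]$.
\begin{enumerate}
\item For every countable $\Theta$ with $Q\cup\{s,t\}\subseteq\Theta\subset T$, there is a basis for $[s,t]$ at $o$ made of trajectories on $\Theta$.
\item Given a basis for $[s,t]$ at $o$ and a trajectory $x$ on $[s,t]$, the solution of $\Gamma_o(c,\lambda)=(\gamma_o(x,\varphi^j))_j$ satisfies
\[
\gamma_o(x,\varphi)=c+\sum_i\lambda_i\gamma_o(x^i,\varphi)\qquad\forall\varphi\in\Phi_{s',t'}
\]
whenever $s',t'\in Q_{s,t}$ and $o$ is an instant of $[s',t']$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove 1, fix $\varphi^0\in\Phi_{s,t}$ and consider the affine functions
\[
f_\varphi(x):=\gamma_o(x,\varphi)-\gamma_o(x,\varphi^0),\qquad\varphi\in\Phi_{s,t},
\]
on the trajectories on $\Theta$. If $k$ of them are linearly independent modulo constants, then their joint range contains $k+1$ affinely independent points, and we have a basis. Otherwise, there are $n<k$ of them that span the rest modulo constants. Let $\pi(x)\in\R^n$ be the vector of their values, and define
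\begin{align*}
A(z,\xi)&:=\inf\{\gamma_o(x,\varphi^0)-a_0\mid x_0=z,\ \pi(x)=\xi\},\\
B(\xi,z)&:=\inf\{a_1-\gamma_o(x,\varphi^0)\mid x_1=z,\ \pi(x)=\xi\},
\end{align*}
where $x$ runs over the trajectories on $\Theta$. These functions are convex. If $\pi(x)=\pi(\tilde x)$, then Lemma~\ref{lem:sw} applies with $c=\gamma_o(x,\varphi^0)-\gamma_o(\tilde x,\varphi^0)$, and \eqref{eq:B} gives $V_{0,1}(x_0,\tilde x_1)\le\tilde a_1-a_0+c$. Thus
\[
V_{0,1}(z,z')\le\inf_\xi\{A(z,\xi)+B(\xi,z')\}.
\]
The opposite inequality holds by Lemma~\ref{lem:tr}. This contradicts $\rank V_{0,1}=k$.

To prove 2, put $x^{k+1}:=x$. Let $\varepsilon>0$, let $r<r'$ be rationals in $(s,t)$, and factor $V_{r,r'}$ through $\R^k$ as in \eqref{eq:rank}. For $i=0,\dots,k+1$, choose $\xi^i\in\R^k$ and $c^i\in\R$ with
\[
A(x^i_r,\xi^i)\le c^i-a^i_r,\qquad B(\xi^i,x^i_{r'})\le a^i_{r'}+\varepsilon-c^i .
\]
The $k+2$ points $\xi^i$ are affinely dependent. Hence there are probability vectors $\lambda$ and $\lambda'$ with disjoint supports such that $w:=\lambda-\lambda'$ satisfies $\sum_iw_i\xi^i=0$. Put $c':=\sum_iw_ic^i$. By the convexity of $A$ and $B$,
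\begin{align*}
V_{r,r'}(x^\lambda_r,x^{\lambda'}_{r'})&\le a^{\lambda'}_{r'}-a^\lambda_r+c'+\varepsilon,\\
V_{r,r'}(x^{\lambda'}_r,x^{\lambda}_{r'})&\le a^{\lambda}_{r'}-a^{\lambda'}_r-c'+\varepsilon .
\end{align*}
If $\varphi\in\Phi_{s',t'}$ and $r,r'\in(s',t')$, it follows that
\[
\gamma_r(x^\lambda,\varphi)-\gamma_{r'}(x^{\lambda'},\varphi)-\varepsilon\le c'\le\gamma_{r'}(x^\lambda,\varphi)-\gamma_r(x^{\lambda'},\varphi)+\varepsilon .
\]
Let $r,r'\to o$ and $\varepsilon\to0$ along a sequence on which $w$ converges. The limit is nonzero, since $\sum_i|w_i|=2$. The two bounds have the same limit, so $c'$ converges too, and in the limit $\sum_iw_i\gamma_o(x^i,\varphi)=c'$ for all $\varphi$ in the statement. Here $w_{k+1}\neq0$, because $\Gamma_o$ is injective. Solving for $\gamma_o(x,\varphi)$ gives an identity of the claimed form, and taking $\varphi=\varphi^j$ identifies its coefficients.
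\end{proof}

\begin{lemma}\label{lem:coord}
Every trajectory on an interval $[s,t]$ can be assigned \emph{coordinates} $(u,b)\in BV(s,t)$, with values in $\R^k\times\R$, so that the following hold.
\begin{enumerate}
\item The assignment commutes with convex combinations and with restriction to $[s',t']$ for $s',t'\in Q_{s,t}$. Adding a constant to $a$ adds it to $b$.
\item For fixed $[s,t]$, the supremum norm and the variation of $(u,b)$ stay bounded when the end values of the trajectory stay bounded.
\item For every instant $o$ of $[s,t]$, the values $u_o$ of the trajectories on $[s,t]$ affinely span $\R^k$.
\item If two trajectories $x$ and $\tilde x$ on $[s,t]$ have the same coordinates at some $r\in(s,t)$, then $V_{s,t}(x_s,\tilde x_t)\le\tilde a_t-a_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis} and compactness, any interval $(s,t]$ splits into finitely many pieces $(\tau,\tau']$ with the following property. On each piece, a single choice of trajectories on $Q\cup\{s,t\}$ and of elements of $\Phi_{s,t}$ is a basis for $[s,t]$ at every $r-$, and $\Gamma_{r-}^{-1}$ has bounded variation. Fix such a splitting of $(0,1]$, and let $z^0,\dots,z^k$ be the trajectories that belong to the piece containing $r$.

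For a trajectory $x$ on $[s,t]$ and $r\in(s,t)$, we define $(b_r,u_r)\in\R\times\Lambda$ by requiring that
\begin{equation}\label{eq:coord}
\gamma_{r-}(x,\varphi)=b_r+\sum_m(u_r)_m\gamma_{r-}(z^m,\varphi)\qquad\forall\varphi\in\Phi_{\sigma,\tau}
\end{equation}
for all rational $\sigma,\tau$ with $s\le\sigma<r<\tau\le t$.

If $[s,t]=T$, part 2 of Lemma~\ref{lem:basis} gives a solution, and it belongs to $BV(0,1)$. In general, use a splitting of $(s,t]$. Its trajectories $x^i$ are defined on $Q$, so they have solutions $(b^i,u^i)\in BV(0,1)$. With $(c_r,\lambda_r):=\Gamma_{r-}^{-1}(\gamma_{r-}(x,\varphi^j))_j$, part 2 of Lemma~\ref{lem:basis} shows that
\[
b:=c+\sum_i\lambda_ib^i,\qquad u:=\sum_i\lambda_iu^i
\]
solve \eqref{eq:coord}. These functions are left-continuous. They satisfy 2, since each $\gamma(x,\varphi^j)$ is monotone and lies between its end values.

The solution is unique even if \eqref{eq:coord} is required for only one pair $\sigma,\tau$. Indeed, take a basis $(x^i,\varphi^j)$ for $[\sigma,\tau]$ at $r-$ made of trajectories on $Q$. Since each $x^i$ satisfies \eqref{eq:coord}, the range of the affine map
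\[
(b,u)\mapsto\Bigl(b+\sum_mu_m\gamma_{r-}(z^m,\varphi^j)\Bigr)_{j=0}^k
\]
contains that of $\Gamma_{r-}$. The map is therefore onto, and hence injective. Uniqueness gives 1. Part 4 follows from \eqref{eq:coord}, Lemma~\ref{lem:sw} and \eqref{eq:B}.

To prove 3, take a basis $(x^i,\varphi^j)$ for $T$ at $o$ made of trajectories on $Q\cup\{s,t\}$. Letting $r\to o$ in \eqref{eq:coord} with $[\sigma,\tau]=T$, we see that $\Gamma_o(c,\lambda)$ depends only on $c+\sum_i\lambda_ib^i_o$ and $\sum_i\lambda_iu^i_o$. Since $\Gamma_o$ is injective, the $u^i_o$ are affinely independent. By uniqueness, the restrictions of the $x^i$ to $[s,t]$ have the same coordinates on $(s,t)$.
\end{proof}

An element of $\Phi_{s,t}$ need not pair monotonically with a trajectory on a shorter interval. In the coordinates, this defect can be removed. A \emph{dual arc} on $[s,t]$ is a triple $(\varphi_s,\psi,\varphi_t)$, where $\varphi_s$ and $\varphi_t$ are affine functions on $\R^d$ and $\psi\in BV(s,t)$ takes values in the affine functions on $\R^k$. It is required that, for every trajectory on every interval $[s',t']$, the function $r\mapsto b_r-\psi_r(u_r)$ on $(s,t)\cap(s',t')$ is
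\begin{itemize}
\item nondecreasing,
\item at least $a_s-\varphi_s(x_s)$ if $s'=s$,
\item at most $a_t-\varphi_t(x_t)$ if $t'=t$.
\end{itemize}

\begin{lemma}\label{lem:arc}
Every minorant of $V_{s,t}$ extends to a dual arc on $[s,t]$.
\end{lemma}

\begin{proof}
Consider the trajectories on intervals $[s',t']$ with $s',t'\in Q_{s,t}$. Such a trajectory has a \emph{state} at $r\in Q_{s,t}$ if $r$ is interior to $[s',t']$ relative to $[s,t]$. The state is $(x_r,a_r)$ if $r\in\{s,t\}$, and $(u_r,b_r)$ otherwise. Let $W_{r,r'}(\xi,\zeta)$ be the infimum of $c'-c$ over the trajectories with state $(\xi,c)$ at $r$ and state $(\zeta,c')$ at $r'$. By part 1 of Lemma~\ref{lem:coord}, $W_{r,r'}$ is convex. By Lemma~\ref{lem:tr}, $W_{s,t}=V_{s,t}$.

We check \eqref{eq:B} for $W$ and $r<r'<r''$. A trajectory with states at $r$ and $r''$ has one at $r'$, which gives ``$\ge$''. Conversely, let $x$ have states at $r$ and $r'$, let $\tilde x$ have states at $r'$ and $r''$, and assume that $u_{r'}=\tilde u_{r'}$. Adding a constant to $\tilde a$, we may assume that $b_{r'}=\tilde b_{r'}$. Choose rationals $r<\sigma<r'<\tau<r''$ such that both trajectories are defined on $[\sigma,\tau]$. For $\varepsilon>0$, part 4 of Lemma~\ref{lem:coord} and Lemma~\ref{lem:tr} give a trajectory that equals $(x,a)$ up to $\sigma$ and $(\tilde x,\tilde a+\varepsilon)$ from $\tau$ on. By part 1 of Lemma~\ref{lem:coord}, it has the state of the former at $r$ and that of the latter at $r''$. This gives ``$\le$''.

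By part 3 of Lemma~\ref{lem:coord}, the two sets in Lemma~\ref{lem:hb} have a common interior point. The given minorant thus extends to a subsolution $(\varphi_s,(\psi_r),\varphi_t)$ of $W$. By restricting trajectories to subintervals, we get the inequalities required of a dual arc at all rational times.

Near any instant of $[s,t]$, part 3 of Lemma~\ref{lem:coord} gives $k+1$ trajectories on $[s,t]$ whose $u^i_r$ are uniformly affinely independent. The functions $b^i-\psi(u^i)$ are bounded and monotone, so $\psi$ has bounded variation near that instant. By compactness, it has bounded variation on $Q\cap(s,t)$. Since the coordinates are left-continuous, the left limits of $\psi$ define a dual arc.
\end{proof}

We can now prove the main result. The entry cost $K^+_s$ in it does not depend on $t$, the exit cost $K^-_t$ does not depend on $s$, and the same $\mu$ and $L$ serve for all intervals.

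\begin{theorem}\label{thm:main}
Let $V$ be a convex Bellman system with $\rank V_{s,t}=k$ for all $s<t$. Then there exist a finite Borel measure $\mu$ on $T$, a proper convex normal integrand $L\ge0$ on $\R^k\times\R^k$, and proper lsc convex functions $K^+_s$ on $\R^d\times\R^k$ and $K^-_t$ on $\R^k\times\R^d$ such that
\begin{equation}\label{eq:main}
V_{s,t}(x,y)=\min_{u\in BV(s,t)}\{K^+_s(x,u_{s+})+J_{s,t}(u)+K^-_t(u_{t-},y)\}
\end{equation}
for all $s<t$ and $x,y\in\R^d$. There is no such representation in dimension less than $k$.
\end{theorem}

\begin{proof}
Fix a dual arc on $T$ with middle component $\psi^0$. Replace $b$ by $b-\psi^0(u)$ in all coordinates and $\psi$ by $\psi-\psi^0$ in all dual arcs. This does not change $b-\psi(u)$, and it preserves part 2 of Lemma~\ref{lem:coord}. The set $\Psi$ of the middle components of all dual arcs now contains zero, and the coordinates of every trajectory are admissible. Let $\mu$ and $L$ be given by Lemma~\ref{lem:J}, and put
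\[
K^+_s(x,\xi):=\sup\{\psi_{s+}(\xi)-\varphi_s(x)\},\qquad K^-_t(\xi,y):=\sup\{\varphi_t(y)-\psi_{t-}(\xi)\}.
\]
The suprema run over all dual arcs that start at $s$ and that end at $t$, respectively.

Let $u\in BV(s,t)$. For every dual arc on $[s,t]$, part 1 of Lemma~\ref{lem:J} gives
\[
\varphi_t(y)-\varphi_s(x)\le K^+_s(x,u_{s+})+J_{s,t}(u)+K^-_t(u_{t-},y).
\]
By Lemma~\ref{lem:arc}, the supremum of the left side is $V_{s,t}(x,y)$.

Conversely, assume that $c:=V_{s,t}(x,y)$ is finite. By Lemma~\ref{lem:tr}, there are trajectories on $[s,t]$ with end values $(x,0)$ and $(y,c+1/n)$. By part 2 of Lemma~\ref{lem:coord} and Helly's selection theorem, a subsequence of their coordinates converges pointwise. Let $(u,b)$ be the left-continuous version of the limit. The inequalities in the definition of a dual arc survive both operations. Hence $(u,b)$ is admissible and
\[
K^+_s(x,u_{s+})\le b_{s+},\qquad K^-_t(u_{t-},y)\le c-b_{t-}.
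\]
By part 2 of Lemma~\ref{lem:J}, the total cost of $u$ is at most $c$. This proves \eqref{eq:main} and the properness of $K^+_s$ and $K^-_t$.

Finally, given a representation with arcs in $\R^n$, fix $r\in(s,t)$ and minimize separately over $(s,r)$ and $[r,t)$ with $u_r=\xi$. This gives \eqref{eq:rank}, so $n\ge k$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $V$ be any convex Bellman system.
\begin{enumerate}
\item If $\rank V_{0,1}=d$, then \eqref{eq:main} holds on $T$ with $k=d$.
\item Every time outside a closed nowhere dense set has a neighborhood on which \eqref{eq:main} holds with some $k\le d$.
\item If $V_{s,t}$ depends only on $t-s$, then \eqref{eq:main} holds on every sufficiently short interval.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:B}, a factorization of $V_{s,t}$ yields one for every larger interval. Thus the rank can only grow when the interval shrinks, and it is at most $d$. This gives 1. Among the closed subintervals of a given open interval, choose one of maximal rank. The rank is constant on its subintervals, so Theorem~\ref{thm:main} applies after rescaling time. This gives 2, and 3 follows by translation.
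\end{proof}

\begin{remark}
By \eqref{eq:rec}, the singular part of $J_{s,t}$ integrates the support function of $\cl\co\{\eta^n_{r+}\mid r\in I_n\}$. This mapping is inner semicontinuous outside the countable set where some $\eta^n$ jumps. The property that \cite{per17} found necessary for Rockafellar's conjugacy thus appears here by itself, up to countably many times.
\end{remark}

\begin{remark}
No claim is made at times where the rank fails to be locally constant. We do not know whether \eqref{eq:main} always holds across such times in a larger state space. In part 3 of Corollary~\ref{cor:main}, the Lagrangian may depend on time. It is shown below to be independent of time when the semigroup is continuous.
\end{remark}

The following examples show what the entry and exit costs do.

\begin{example}\label{ex:lin}
Let $t\mapsto G_t$ be an arbitrary family of invertible matrices, and let $V_{s,t}$ be the indicator of $\{y=G_tG_s^{-1}x\}$. The feasible paths $G_t\xi$ need not be measurable. The representation has $k=d$ and $L(\xi,v)=\delta_{\{0\}}(v)$, and $K^+_s$ and $K^-_t$ are the indicators of $\{x=G_s\xi\}$ and $\{y=G_t\xi\}$.
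\end{example}

\begin{example}
Let $d=2$ and $V_{s,t}(x,y)=(y_2-x_2)^2/(t-s)$. This is the infimum of $\int_s^t x_1^2\,dr$ over smooth paths with $\dot x_2=x_1$ and the given endpoints, and in general it is not attained. The representation has $k=1$ and $L(\xi,v)=v^2$. The entry and exit costs discard the first component.
\end{example}

\section{Continuous systems and semigroups}\label{sec:cont}

We call $V$ \emph{continuous} if $V_{s,t}$ epi-converges to the indicator of the diagonal as $t-s\to0$. For such systems, the entry and exit costs reduce to a change of variables, and the singular term disappears.

A \emph{gauge} consists of invertible affine maps $X_t$ of $\R^d$ and affine functions $\theta_t$ on $\R^d$, both continuous in $t$. It transforms $V$ into the system
\[
V'_{s,t}(\xi,\zeta):=V_{s,t}(X_s\xi,X_t\zeta)+\theta_s(X_s\xi)-\theta_t(X_t\zeta),
\]
which is continuous if and only if $V$ is. Example~\ref{ex:lin}, with $G$ continuous and of unbounded variation, shows why gauges are needed.

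The \emph{Hamiltonian} of a convex normal integrand $L$ on $\R^d\times\R^d$, now of any sign, is
\[
H_r(\xi,\eta):=\sup_v\{\eta\cdot v-L_r(\xi,v)\}.
\]
It is concave in $\xi$ and convex in $\eta$. We call it \emph{integrable} if it is finite and $H(\xi,\eta)\in L^1(\mu)$ for every $(\xi,\eta)$. For atomless $\mu$ and integrable $H$, let
\[
U_{s,t}(\xi,\zeta):=\inf\Bigl\{\int_s^tL_r(u_r,\dot u_r)\,d\mu_r\ \Bigm|\ du=\dot u\,d\mu,\ u_s=\xi,\ u_t=\zeta\Bigr\}.
\]

\begin{theorem}\label{thm:cont}
A convex Bellman system $V$ is continuous if and only if $V'=U$ for some gauge, some atomless finite measure $\mu$ and some $L$ with an integrable Hamiltonian. The measures $H(\xi,\eta)\,d\mu$ are then determined by $V'$ through
\begin{equation}\label{eq:H}
\int_s^tH_r(\xi,\eta)\,d\mu_r=\lim\sum_i\sup_\zeta\{\eta\cdot(\zeta-\xi)-V'_{t_{i-1},t_i}(\xi,\zeta)\},
\end{equation}
where the mesh of the partition $(t_i)$ of $[s,t]$ tends to zero.
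\end{theorem}

\begin{proof}
Epi-convergence of proper lsc convex functions is equivalent to that of their conjugates \cite[Theorem~11.34]{rw98}. Thus continuity implies the following as $t-s\to0$.
\begin{enumerate}
\item[(a)] For every $z$, there are $x,y\to z$ with $\limsup V_{s,t}(x,y)\le0$.
\item[(b)] For every $q$, there are $p,p'\to q$ and $\alpha\to0$ such that $V_{s,t}(x,y)\ge p'\cdot y-p\cdot x-\alpha$ for all $x,y$.
\item[(c)] For every $\varepsilon>0$, eventually $V_{s,t}(x,y)\ge|y-x|/\varepsilon-\varepsilon(1+|x|)$ for all $x,y$.
\end{enumerate}
Here (c) follows from (b) with $q=\pm Re_i$, where the $e_i$ are the unit vectors and $R$ is large. Conversely, (a) and (c) imply continuity. Sufficiency and \eqref{eq:H} therefore follow from Lemma~\ref{lem:app} in the appendix. We prove necessity in three steps. The closed ball of radius $R$ about the origin is denoted by $\ball_R$.

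\emph{Step 1: short intervals.} Let $x$ be a trajectory on an interval $[s,t]$ so short that (c) holds on its subintervals with some $\varepsilon\le1/2$. Using (c) on $[s,r]$ and $[r,t]$, we get
\begin{gather*}
|x_r-x_s|\le2\varepsilon\bigl(a_t-a_s+2\varepsilon(1+|x_s|)\bigr),\\
a_s-\varepsilon(1+|x_s|)\le a_r\le a_t+\varepsilon(1+|x_r|).
\end{gather*}
Thus the trajectory is bounded. By (c) again,
\begin{equation}\label{eq:x}
r\mapsto x_r\text{ is uniformly continuous and }\liminf_{r'-r\downarrow0}(a_{r'}-a_r)\ge0 .
\end{equation}
The estimates also show that trajectories with endpoints from (a), $a_s=0$ and $a_t\to0$ converge uniformly to $(z,0)$. Let $z$ run over the vertices of a large simplex. It follows that, for each $R$, every short enough interval carries $d+1$ trajectories with $\co\{x^i_r\}\supseteq\ball_R$ for all $r$.

In particular, Lemma~\ref{lem:hb} applies to $V$ itself on $Q_{s,t}$ when $t-s$ is small. In the rest of this section, subsolutions are those of $V$. Their pairings with the above trajectories are monotone, so every subsolution on $[s,t]$ is bounded. By (a), it then satisfies
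\begin{equation}\label{eq:phi}
\limsup_{r'-r\downarrow0}\bigl(\varphi_{r'}(z)-\varphi_r(z)\bigr)\le0\qquad\forall z.
\end{equation}
Taking $z=\pm Re_i$ with $R\to\infty$ shows that $\nabla\varphi$ is uniformly continuous. The same pairings show that subsolutions with end values from (b) converge uniformly in $r$ to $z\mapsto q\cdot z$. Hence, for each $R$, every short enough interval carries $d+1$ subsolutions with $\co\{\nabla\varphi^j_r\}\supseteq\ball_R$ for all $r$.

There is also a uniformly continuous subsolution $\theta$. Indeed, extend a minorant of $V_{s,t}$ that is exact at a relative interior point of $\dom V_{s,t}$. For every $\varepsilon>0$, Lemma~\ref{lem:tr} gives a trajectory whose pairing with $\theta$ increases by $\varepsilon$ in total. By \eqref{eq:x}, $\liminf_{r'-r\downarrow0}(\theta_{r'}(0)-\theta_r(0))\ge-\varepsilon$. Together with \eqref{eq:phi}, this proves the claim.

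\emph{Step 2: local representation.} Let $I$ be a short closed interval. Take any uniformly continuous subsolution $\theta$ on $I$ and any trajectories $x^0,\dots,x^d$ on $I$ whose continuous extensions are affinely independent at all times. They define a gauge with $X_re_i=x^i_r$, where $e_0:=0$. For trajectories and subsolutions on $[s,t]\subseteq I$, put
\[
u:=X^{-1}x,\qquad b:=a-\theta(x),\qquad\psi:=(\varphi-\theta)\circ X,
\]
so that $\gamma(x,\varphi)=b-\psi(u)$. The functions $b=\gamma(x,\theta)$ and $\psi(e_i)=\gamma(x^i,\theta)-\gamma(x^i,\varphi)$ have bounded variation on $Q\cap(s,t)$. So does $u$, since it can be solved from the pairings of $x$ with $d+1$ subsolutions from Step~1.

Pass to left limits in $(s,t)$ and apply Lemma~\ref{lem:J} to the set of all these $\psi$. For each integer $R$, cover $I$ by finitely many short overlapping intervals, and add the corresponding subsolutions from Step~1 to the sequence $(\psi^n)$. By \eqref{eq:x} and \eqref{eq:phi}, $u$ is continuous up to the endpoints, and
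\[
b_{s+}\ge b_s,\qquad b_{t-}\le b_t,\qquad\psi_{s+}\le\psi_s,\qquad\psi_{t-}\ge\psi_t .
\]
Lemmas~\ref{lem:tr}, \ref{lem:hb} and~\ref{lem:J} therefore give
\[
V'_{s,t}(\xi,\zeta)=\inf\{J_{s,t}(u)\mid u\in BV(s,t)\text{ continuous},\ u_{s+}=\xi,\ u_{t-}=\zeta\}.
\]
By \eqref{eq:rec} and the choice of $(\psi^n)$, we have $L^\infty_r(0,v)=\infty$ for $v\ne0$, so arcs of finite cost have $du^\perp=0$. At an atom $r$ of $\mu$, we have $\dot\eta^n_r=0$ and, by \eqref{eq:phi}, $\dot\beta^n_r\ge0$. Thus $L_r(\cdot,0)=0$, and the atoms cost a continuous arc nothing. Removing them from $\mu$, we get $V'=U$ on $I$.

It remains to check that $H$ is integrable. Given $R$, every short enough subinterval of $I$ carries trajectories with $\co\{u^i_r\}\supseteq\ball_R$ and members $\psi^j$ of the sequence with $\co\{\eta^j_r\}\supseteq\ball_R$. For $\xi,\eta\in\ball_R$, the convexity of $L$ and \eqref{eq:L} give
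\[
-\sum_i\bigl(R|\dot u^i|+L(u^i,\dot u^i)\bigr)\le H(\xi,\eta)\le\sum_j\bigl(R|\dot\eta^j|+|\dot\beta^j|\bigr).
\]
Both bounds are integrable, the lower one by part 2 of Lemma~\ref{lem:J}. On the null set where one of these countably many bounds is infinite, we redefine $L_r(\xi,v):=\delta_{\{0\}}(v)$.

\emph{Step 3: patching.} Divide $T$ into finitely many short intervals. On each, we may compose $X$ on the right with a constant invertible affine map, and we may add a time-independent affine function to $\theta\circ X$. This changes $L$ by an affine substitution and a term linear in $v$, so $H$ stays integrable. In this way the gauges can be matched at the division points, one after another. Then $V'=U$ on $T$ by \eqref{eq:B}.
\end{proof}

The last result is the converse of the construction in \cite{roc75}. For graphs of linear maps, it reduces to the fact that a continuous matrix semigroup is an exponential. The proof borrows the averaging in time that is used for linear semigroups.

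\begin{corollary}\label{cor:sg}
Let $V_t$, $t>0$, be proper lsc convex functions on $\R^d\times\R^d$ with
\[
V_{s+t}(x,z)=\inf_y\{V_s(x,y)+V_t(y,z)\},
\]
and assume that $V_t$ epi-converges to the indicator of the diagonal as $t\downarrow0$. Then there is a unique lsc convex function $L$ on $\R^d\times\R^d$ with a finite Hamiltonian $H$ such that, for all $t>0$,
\[
V_t(x,y)=\inf\Bigl\{\int_0^tL(u_r,\dot u_r)\,dr\ \Bigm|\ u\text{ absolutely continuous},\ u_0=x,\ u_t=y\Bigr\}.
\]
It is determined by
\[
H(x,p)=\lim_{t\downarrow0}\frac1t\sup_y\{p\cdot(y-x)-V_t(x,y)\}.
\]
\end{corollary}

\begin{proof}
Apply Step~2 above to $V_{s,t}:=V_{t-s}$. There $L\ge0$ and the functions $L(e_i,0)$ are integrable. Thus $\theta$ is a subsolution and
\[
x^i_r:=X_re_i,\qquad a^i_r:=\theta_r(x^i_r)+\int_{\min I}^rL(e_i,0)\,d\mu
\]
are trajectories, for all pairs of times in $I$. These functions are continuous. Since the epigraph of $V_t$ is closed and convex, their convolutions in time with a smooth probability density satisfy the same inequalities on a smaller interval. If the density is narrow, the smoothed $x^i$ remain affinely independent. We may thus repeat Step~2 with a smooth gauge.

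A smooth gauge can be absorbed into the Lagrangian, because $\mu$ majorizes the Lebesgue measure. Let $M_r$ be the linear part of $X_r$, let $\xi=X_r^{-1}x$, and let dots denote $\mu$-densities. Then $V$ itself is, on a short interval, the value function of
\[
\hat L_r(x,v):=L_r\bigl(\xi,M_r^{-1}(v-\dot X_r\xi)\bigr)+\nabla\theta_r\cdot v+\dot\theta_r(x).
\]
The Hamiltonian $\hat H$ of $\hat L$ is integrable by the locally uniform bounds in Step~2.

By \eqref{eq:H}, the integral $\int_s^t\hat H_r(x,p)\,d\mu_r$ depends only on $t-s$. Being additive and continuous, it equals $(t-s)H(x,p)$ for a finite concave-convex function $H$. Hence $\hat H_r=w_rH$ for $\mu$-almost every $r$, where $w:=dr/d\mu$. Now define $L(x,v):=\sup_p\{p\cdot v-H(x,p)\}$. Then $\hat L_r(x,v)=w_rL(x,v/w_r)$ where $w_r>0$, and $\hat L_r(x,v)=\delta_{\{0\}}(v)$ where $w_r=0$. Thus $(\hat L,\mu)$ and $(L,dr)$ have the same arcs of finite cost, with the same costs. This proves the representation for small $t$, and the semigroup property extends it to all $t$. The formula for $H$, and with it uniqueness, follows from Lemma~\ref{lem:app}.
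\end{proof}

\begin{example}
If the $V_t$ in Corollary~\ref{cor:sg} are indicators, then $H(x,\cdot)$ is sublinear, so $L$ is an indicator too. Thus every continuous semigroup of set-valued mappings with nonempty closed convex graphs consists of the reachability mappings of a differential inclusion $\dot x\in S(x)$, where $S$ has a closed convex graph.
\end{example}

\section{Appendix}

The following lemma gives the short-time behavior of a problem of Lagrange. A similar affine interpolation of velocities is used in \cite{pp14}.

\begin{lemma}\label{lem:app}
Let $\mu$ be atomless and let $H$ be integrable. Then $U$ satisfies conditions (a) and (c) in the proof of Theorem~\ref{thm:cont}. For every $(\xi,\eta)$, there are $\rho\in L^1(\mu)$ and $C\in\R$ such that, for small $t-s$,
\[
\Bigl|\sup_\zeta\{\eta\cdot(\zeta-\xi)-U_{s,t}(\xi,\zeta)\}-\int_s^tH(\xi,\eta)\,d\mu\Bigr|\le C\Bigl(\int_s^t\rho\,d\mu\Bigr)^2 .
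\]
\end{lemma}

\begin{proof}
A finite convex function and its subgradients are bounded on a ball in terms of its values at the center and the vertices of a larger cube. Applying this in each variable, we find for each $R$ an integrable $\rho\ge1$ that bounds $|H|$, the supergradients in $\xi$ and the subgradients in $\eta$ on $\ball_R\times\ball_R$. By concavity, $H(\xi,\eta)\le\rho(1+|\xi|)$ for all $\xi$ when $|\eta|\le R$, so
\[
L(\xi,v)\ge R|v|-\rho(1+|\xi|).
\]
Put $\kappa:=\int_s^t\rho\,d\mu$, which tends to zero with $t-s$. An arc $u$ with $u_s=\xi$ and total variation $\ell$ satisfies
\begin{equation}\label{eq:coer}
\int_s^tL(u,\dot u)\,d\mu\ge(R-\kappa)\ell-\kappa(1+|\xi|).
\end{equation}
This gives (c).

Now fix $(\xi,\eta)$ and $R\ge|\xi|+|\eta|+2$. The case $\kappa=0$ is trivial, so assume that $0<2d\kappa\le1$. Choose a simplex that contains $\xi+\ball_{2\kappa}$ and has its vertices $z^i$ in $\xi+\ball_{2d\kappa}$. Let $\lambda_i(\cdot)$ be its barycentric coordinates, and choose measurable $v^i_r\in\partial_\eta H_r(z^i,\eta)$. The linear equation
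\[
du=\sum_i\lambda_i(u)v^i\,d\mu,\qquad u_s=\xi,
\]
has a solution. It stays in $\xi+\ball_\kappa$, since $|\dot u|\le\rho$ as long as $u$ is in the simplex. By the convexity of $L$,
\[
\eta\cdot\dot u-L(u,\dot u)\ge\sum_i\lambda_i(u)H(z^i,\eta)\ge\max\{-\rho,\ H(\xi,\eta)-2d\kappa\rho\}.
\]
With $\eta=0$, this gives (a). It also shows that the supremum in the statement is at least $-\kappa$ and at least $\int_s^tH(\xi,\eta)\,d\mu-2d\kappa^2$.

For any arc with $u_s=\xi$, \eqref{eq:coer} gives $\int_s^t(\eta\cdot\dot u-L(u,\dot u))\,d\mu\le R\kappa-\ell$. Hence only arcs with $\ell\le(R+1)\kappa$ matter in the supremum. For these, concavity gives
\[
\int_s^t\bigl(\eta\cdot\dot u-L(u,\dot u)\bigr)\,d\mu\le\int_s^tH(u,\eta)\,d\mu\le\int_s^tH(\xi,\eta)\,d\mu+(R+1)\kappa^2 .\qedhere
\]
\end{proof}

\end{document}
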